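# Area Bounds for Coalescing Black Holes on Eguchi-Hanson and Gibbons-Hawking Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound analytically the area of the common horizon of five-dimensional coalescing black holes. For $N\ge2$ black holes with arbitrary masses and positions on a Gibbons-Hawking space, every stable marginal surface enclosing all of them has more than $0.96\sqrt N$ times the area of the apparent horizon of the Kastor-Traschen solution with the same total mass and cosmological constant. The two surfaces may be taken at any times, including their creation times. The constant $0.96$ cannot be raised above $1$. The case $N=2$ proves, for all parameters, the comparison that Yoo et al. found numerically on Eguchi-Hanson space. We also find a range of masses for which a common horizon forms on flat space but never on Eguchi-Hanson space.

## I. Introduction

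Models with large extra dimensions allow black holes to be produced in particle collisions [1]. Since the extra dimensions need not be topologically trivial, one would like to know how the topology of space affects horizon formation.

Exact solutions with a positive cosmological constant make this question concrete. The Kastor-Traschen solutions [2] and their five-dimensional version (5DKT) [3] describe coalescing black holes on a flat base space. Ishihara, Kimura and Tomizawa [4] replaced the base by Eguchi-Hanson space, where two spherical holes merge into one with the topology of the lens space $L(2;1)$. Their solution extends to $N$ coalescing black holes on a Gibbons-Hawking space (CBGH); see also [5].

Yoo, Ishihara, Kimura, Matsuno and Tomizawa [6] followed the marginal surfaces of the two-hole solutions numerically, as had been done in four dimensions [7]. For a pair of equal masses, they found that the common horizon is created with a larger area on Eguchi-Hanson space than on flat space. They took this to suggest that black holes are produced more easily there. Related work compared the early and late areas of rotating solutions [8] and located the event horizons numerically [9]. To our knowledge, no analytic comparison at the creation time has been given.

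Area inequalities for stable marginal surfaces [10, 11] are a natural tool. The closest result is that of Alaee, Khuri and Kunduri [12], whose bound for a non-rotating $L(p;1)$ horizon is $\sqrt p$ times the spherical one. It assumes $U(1)^2$ symmetry and a vanishing cosmological constant, and their results with a cosmological constant concern $S^3$ horizons. A generic CBGH has only one rotational symmetry. Moreover, even for the parameters of [6], a bound of this size lies below the final 5DKT area.

The purpose of this article is to prove the comparison for every number of black holes and all masses and positions. We derive a lower bound for the CBGH that includes the cosmological constant, and an upper bound for both families. Together they give

$$A^{\rm GH}>0.96\sqrt N\,A^{\rm KT}.$$

The lower bound also limits the mass for which a common horizon can ever form.

Sec. II reviews the solutions. Sec. III develops the method for estimating stable marginal surfaces. Sec. IV gives the area bounds and the comparison, and Sec. V contains the summary and discussion.

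## II. Brief Review

Both families have the form

$$ds^2=-H^{-2}d\tau^2+H\,g, \tag{1}$$

where $(B,g)$ is a simply connected Ricci-flat four-manifold with one end. The function $H$ is $\lambda\tau$ plus a harmonic function with poles at the centres $p_1,\dots,p_N$. These metrics solve the Einstein-Maxwell equations with a positive cosmological constant, so the null convergence condition holds. We take $\lambda<0$, $\tau<0$ and masses $m_i>0$, and write $M=\sum m_i$.

A slice $\tau=$ const is $B\setminus\{p_i\}$ with metric $Hg$, and its extrinsic curvature is $\lambda/2$ times this metric. A hypersurface of the slice with mean curvature $\mathcal K$ therefore has

$$\theta_{\rm out}=\mathcal K-\ell,\qquad \ell:=\tfrac32|\lambda|. \tag{2}$$

Causal curves satisfy $|dx/d\tau|_g\le H^{-3/2}$, so they reach neither a centre nor infinity during a compact interval of $\tau<0$. Hence every slice is a Cauchy surface for the region $\tau<0$.

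### A. Five-dimensional Kastor-Traschen solutions

Here $B=\mathbb R^4$ and

$$H=\lambda\tau+\sum_i\frac{m_i}{|x-p_i|^2}.$$

### B. Black holes on Gibbons-Hawking base space

With $x,p_i\in\mathbb R^3$ and $\psi$ of period $2\pi$,

$$g=W|dx|^2+W^{-1}(d\psi+\omega)^2,\qquad d\omega=*dW,$$

$$W=\sum_i\frac1{2|x-p_i|},\qquad H=\lambda\tau+\sum_i\frac{m_i}{2|x-p_i|}.$$

For $N=2$, setting $\mathbf R=4x$ and doubling $\psi$ gives the Eguchi-Hanson solution of [6], with its overall scale equal to one.

In both families $H\simeq\lambda\tau+m_i/d^2$ at small $g$-distance $d$ from $p_i$. Thus $m_i$ has the same meaning in both, and small spheres around $p_i$ have $\theta_{\rm out}<0$. If a closed hypersurface $\Sigma$ with outward $g$-unit normal $\nu$ encloses total mass $M_\Sigma$, then

$$-\int_\Sigma\partial_\nu H\,dA_g=4\pi^2M_\Sigma. \tag{3}$$

### C. Late time

Put $n=1$, $r=|x|$ for the 5DKT, and $n=N$, $r^2=2N|x|$ for the CBGH. At large $r$ the base approaches the flat cone over $S^3/\mathbb Z_n$, and $H\simeq\lambda\tau+nM/r^2$. In the coordinates $T=-\log|\tau|$ and $\zeta=\lambda\tau r^2/(nM)$, the metric converges as $\tau\to-0$ to

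$$-\frac{\zeta^2dT^2}{\lambda^2(1+\zeta)^2}+nM(1+\zeta)\left[\frac14\Big(dT+\frac{d\zeta}\zeta\Big)^2+d\Omega^2_{S^3/\mathbb Z_n}\right]. \tag{4}$$

This is a quotient of the Reissner-Nordström-de Sitter solution (RNdS). The surface $S(\tau,\zeta)$ of constant $\tau$ and $\zeta$ has

$$|S|\simeq2\pi^2\sqrt n\,M^{3/2}(1+\zeta)^{3/2},\qquad \mathcal K\simeq\frac{3\zeta}{\sqrt{nM}\,(1+\zeta)^{3/2}}. \tag{5}$$

The relative errors tend to zero uniformly for $\zeta$ bounded away from zero. Since these surfaces form a mean-convex foliation, the divergence theorem shows that, at late times, any surface enclosing $S(\tau,\zeta)$ has at least its area.

Define

$$f_0(z)=\frac{4z^2}{(1+z)^3}.$$

This function increases to $16/27$ at $z=2$ and then decreases. If $nM\lambda^2<16/27$, the equation $f_0(z)=nM\lambda^2$ has two positive roots $z_{\rm BH}[n]<2<z_{\rm dS}[n]$. In the metric (4), $\theta_{\rm out}>0$ and $\partial_T$ is timelike precisely when $\zeta$ lies between them. At either root the limiting area is $4\pi^2M\zeta/|\lambda|$.

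## III. Method to Estimate Marginal Surfaces

### A. Stability

By a *horizon* we mean a smooth, compact, connected, embedded hypersurface of a slice that has $\theta_{\rm out}=0$ and is stable. Stability means that the linearization of $\theta_{\rm out}$ within the slice has nonnegative lowest eigenvalue [13]. It selects the black hole horizon of the RNdS and excludes the de Sitter horizon. Marginally stable surfaces, such as those appearing at a pair creation, are included. A horizon is *common* if it encloses every centre.

For a horizon $\Sigma$ of area $A$ we write

$$z=\frac{|\lambda|A}{4\pi^2M_\Sigma}.$$

We shall use one variational formula twice. Suppose that a hypersurface in a Ricci-flat space, with second fundamental form ${\rm II}$ and mean curvature $k$, satisfies $k+P_\nu-Y=0$ for ambient functions $P$ and $Y$. A normal displacement $v$ changes the left side by

$$Lv=-\Delta v-\nabla P\cdot\nabla v+Vv,\qquad V=-|{\rm II}|^2+P_{\nu\nu}-Y_\nu. \tag{6}$$

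Here $\nabla$ and $\Delta$ are tangential, and $P_{\nu\nu}$ is a component of the ambient Hessian. The operator $L$ is self-adjoint with weight $e^P$. If $e^u$ is harmonic and $a=-u_\nu$, then

$$u_{\nu\nu}=-a^2-|\nabla u|^2-\Delta u+ka. \tag{7}$$

**Lemma 1.** *In either family, the normal of a horizon points to its unbounded side, the horizon encloses at least one centre, and $z\le2$.*

*Proof.* Work in $(B,g)$, with $u=\log H$, $a=-u_\nu$ and $s=|\lambda|H^{1/2}$. Then $H^{1/2}\theta_{\rm out}=k-\frac32(a+s)$, so (6) applies with $P=\frac32u$ and $Y=\frac32s$. Using (7), $s_\nu=-as/2$ and $|{\rm II}|^2\ge k^2/3$, we find

$$V\le\tfrac34s(2a-s)-\tfrac32(\Delta u+|\nabla u|^2).$$

Stability with the test function $v=H^{-1/2}$ gives

$$0\le\int_\Sigma H^{1/2}\left[\tfrac34s(2a-s)-\tfrac12|\nabla u|^2\right]dA_g.$$

Hence $|\lambda|A\le-2\int_\Sigma\partial_\nu H\,dA_g$. The flux must be positive, and (3) gives all three assertions. ∎

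### B. Reduction along the fibre

Let $\Sigma$ be a horizon in the CBGH. The normal component of the Killing field $\partial_\psi$ lies in the kernel of $L$. By stability, it either vanishes identically or has a strict sign. Its flux through $\Sigma$ in $(B,g)$ is zero, so it vanishes. Thus $\Sigma$ is the circle bundle over a closed surface $S\subset\mathbb R^3\setminus\{p_i\}$.

In this subsection, geometric quantities refer to the Euclidean metric unless stated otherwise. Put

$$u=\log H,\qquad w=\log W,\qquad \varphi=\tfrac34u+\tfrac14w,$$

$$a=-u_\nu,\qquad b=-w_\nu,\qquad s=|\lambda|(HW)^{1/2}.$$

The area of $\Sigma$ is $A=2\pi\int_Se^{2\varphi}dS$, and the volume element of the slice is $2\pi H^2W\,d^3x$. The marginal condition is therefore

$$k=\tfrac32a+\tfrac12b+\tfrac32s. \tag{8}$$

Apply (6) with $P=2\varphi$ and $Y=\frac32s$. We use (7) for both $u$ and $w$, the relation $s_\nu=-s(a+b)/2$, and the Gauss equation $|{\rm II}|^2=k^2-2K_S$. The result is

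$$V=2K_S-2\Delta\varphi-\tfrac32(a^2+|\nabla u|^2)-\tfrac12(b^2+|\nabla w|^2)-\tfrac32sk+\tfrac34s(a+b).$$

By (8), the last two terms sum to $-\frac32(as+\frac32s^2)$. The cosmological constant thus enters only by replacing $a^2$ with

$$\tilde a^2:=a^2+as+\tfrac32s^2>0. \tag{9}$$

As in the horizon topology theorem [14], we now make a conformal change using the lowest eigenfunction. Write this eigenfunction as $e^{2(\chi-\varphi)}$. The inequality $Le^{2(\chi-\varphi)}\ge0$ reads

$$K_S-\Delta\chi\ge\tfrac34\left(\tilde a^2+|\nabla(u-\chi)|^2\right)+\tfrac14\left(b^2+|\nabla(w-\chi)|^2\right)+|\nabla\chi|^2.$$

Let $\gamma$ be $e^{2\chi}$ times the induced metric of $S$, and set

$$\sigma_1=u-\chi,\quad \sigma_2=w-\chi,\quad q_1=e^{-\chi}\tilde a,\quad q_2=e^{-\chi}|b|,\quad \alpha_1=\tfrac34,\quad\alpha_2=\tfrac14,$$

where $\tilde a$ is the positive root. The Gauss curvature $K$ of $\gamma$ then satisfies

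$$K\ge\sum_i\alpha_i\left(q_i^2+|\nabla\sigma_i|_\gamma^2\right). \tag{10}$$

In particular $K>0$, so $S$ is a sphere.

### C. An inequality on the two-sphere

**Lemma 2.** *Let $\gamma$ be a smooth metric on the sphere. Suppose that (10) holds with $\sigma_i$ smooth and $q_i\ge0$ continuous. Put $\sigma=\sum\alpha_i\sigma_i$ and*

$$Q_i=\int q_ie^{\sigma_i}dA_\gamma,\qquad \mu=\int e^{2\sigma}dA_\gamma.$$

*Then $Q_1^{3/2}Q_2^{1/2}\le4\pi\mu$.*

We first prove a one-dimensional inequality and then decompose the sphere into geodesic arcs. The choice of coordinate and weight in the first step adapts the axisymmetric argument of Dain and Reiris [10].

*Step 1: an interval.* On a compact interval with coordinate $x$, suppose that $J>0$ is smooth and

$$-J''\ge J\sum_i\alpha_i(q_i^2+\sigma_i'^2). \tag{11}$$

Define $Q_i$ and $\mu$ using the measure $J\,dx$, and let $\kappa=-\int J''dx$. We claim that

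$$Q_1^{3/2}Q_2^{1/2}\le\kappa\mu. \tag{12}$$

We may assume $Q_i>0$, so that $\kappa>0$. Rescale $J$ so that $\mu=1$, and introduce $t\in[0,1]$ by $dt=e^{2\sigma}J\,dx$. A dot denotes $d/dt$.

Let $\Pi(t)$ be the quadratic polynomial with $\ddot\Pi=-2\kappa$ that equals $e^{2\sigma}J^2$ at both endpoints. Then $\Pi>\kappa t(1-t)$. Set

$$y=\log J-\tfrac12\log\Pi,\qquad v_i=\sigma_i+y,\qquad v=\sigma+y,\qquad Z_i=\int_0^1e^{2v_i}dt.$$

The function $v$ vanishes at the endpoints, and $J'=e^{2v}(\Pi\dot y+\frac12\dot\Pi)$.

Multiply (11) by $e^{-2v}$ and integrate. Integrating by parts twice, the left side becomes

$$\kappa-\int_0^1(2\Pi\dot y+\dot\Pi)\dot v\,dt=\kappa-2\int_0^1\Pi\dot y\dot v\,dt-2\kappa\int_0^1v\,dt.$$

The gradient terms on the right side give

$$\int_0^1\Pi\sum_i\alpha_i\dot\sigma_i^2\,dt=\int_0^1\Pi\Big(\sum_i\alpha_i\dot v_i^2-2\dot y\dot v+\dot y^2\Big)dt.$$

The Cauchy-Schwarz inequality gives $\int e^{-2v}q_i^2J\,dx\ge Q_i^2/Z_i$. The terms in $\dot y\dot v$ cancel. Dropping $\Pi\dot y^2$ and dividing by $\kappa$, we obtain

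$$1\ge\sum_i\alpha_i\left[\int_0^1\big(t(1-t)\dot v_i^2+2v_i\big)dt+\frac{Q_i^2}{\kappa Z_i}\right].$$

Onofri's inequality [15] states that $\log\langle e^{2f}\rangle\le\langle|\nabla f|^2+2f\rangle$, where the brackets denote the average over the unit sphere. For functions of the height $1-2t$, it shows that the integral above is at least $\log Z_i$. Since $X\ge1+\log X$ for $X>0$,

$$1\ge\sum_i\alpha_i\left[1+\log(Q_i^2/\kappa)\right].$$

This is (12).

*Step 2: the sphere.* We use Klartag's needle decomposition [16, Theorem 1.2]. For a continuous function $f$ of zero integral on a closed connected surface, it gives a disintegration $dA=\int\rho_I\,d\xi(I)$ such that, for almost every $I$:

- $\int f\,d\rho_I=0$;
- $\rho_I$ is either a point mass or a measure $J\,dx$ on an open unit-speed geodesic arc, with $J$ smooth and positive.

In its construction, $J$ is the length of a Jacobi field normal to the arc [16, Sec. 3, in particular Definition 3.17]. In two dimensions this means $J''+KJ=0$.

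Assume $Q_i>0$, and take $f=q_1e^{\sigma_1}/Q_1-q_2e^{\sigma_2}/Q_2$. Almost every needle then carries the same fraction $\vartheta_I$ of $Q_1$ as of $Q_2$, and $\int\vartheta_I\,d\xi=1$.

On an arc, (10) implies (11). Applying (12) to compact subarcs and exhausting the arc gives

$$\vartheta_I^2\,Q_1^{3/2}Q_2^{1/2}\le\int K\,d\rho_I\int e^{2\sigma}d\rho_I.$$

For a point mass, the same inequality follows from (10) and the arithmetic-geometric mean inequality. Take square roots, integrate over $I$, and apply the Cauchy-Schwarz inequality. Since $\int K\,dA_\gamma=4\pi$, the lemma follows. ∎

## IV. Areas of Horizons

### A. Lower bound on Gibbons-Hawking space

**Theorem 1.** *A horizon in the CBGH that encloses $N_\Sigma$ centres is diffeomorphic to $L(N_\Sigma;1)$, and its area satisfies*

$$A\ge2\pi^2\sqrt{N_\Sigma}\,M_\Sigma^{3/2}\left(1+z+\tfrac32z^2\right)^{3/4}. \tag{13}$$

*Equivalently,*

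$$N_\Sigma M_\Sigma\lambda^2\le f_1(z):=\frac{4z^2}{(1+z+\frac32z^2)^{3/2}}. \tag{14}$$

*In particular,*

$$N_\Sigma M_\Sigma\lambda^2\le\frac{64}{45\sqrt5}=0.636\ldots \tag{15}$$

*Proof.* Gauss's law in $\mathbb R^3$ and the definition of $z$ give

$$\int_SaH\,dS=2\pi M_\Sigma,\qquad\int_SbW\,dS=2\pi N_\Sigma,\qquad\int_SsH\,dS=2\pi M_\Sigma z.$$

By the second identity, the circle bundle over the sphere $S$ has Euler number $\pm N_\Sigma$. This determines the topology.

By (9), $\tilde a$ is a norm of the vector $(a,s)$. The triangle inequality therefore gives

$$Q_1=\int_S\tilde aH\,dS\ge2\pi M_\Sigma\left(1+z+\tfrac32z^2\right)^{1/2}.$$

Also $Q_2=\int_S|b|W\,dS\ge2\pi N_\Sigma$ and $\mu=A/2\pi$. Lemma 2 yields (13).

Finally, $f_1'$ has the sign of $(4-3z)(1+z)$. Thus $f_1$ increases on $[0,4/3]$ and has maximum $f_1(4/3)=64/(45\sqrt5)$. ∎

For one centre, the exact horizon area is $2\pi^2M^{3/2}(1+z)^{3/2}$. Hence (13) is an equality at the critical mass, where $z=2$, and it is asymptotically an equality as $z\to0$.

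### B. Upper bound for the apparent horizon

**Theorem 2.** *In either family, suppose that $nM\lambda^2<16/27$. On every slice there is a finite collection of horizons with disjoint interiors that encloses all other horizons. Call it the apparent horizon. Its total area satisfies*

$$A\le\frac{4\pi^2M}{|\lambda|}\,z_{\rm BH}[n]. \tag{16}$$

*At late times it is a single common horizon, and its area tends to the right side of (16).*

The proof follows Penrose's argument [17] comparing an apparent horizon with the final black hole. Here the late-time geometry is known, so no censorship assumption is needed. We use two standard facts about four-dimensional slices.

**(F1)** For a smooth function $h$, the functional $|\partial E|-\int_Eh$ has a minimizer among sets lying between given inner and outer obstacles. Where the minimizer is locally unconstrained, its boundary is smooth with mean curvature $h$ [18]. It cannot touch a smooth inner obstacle of mean curvature less than $h$. Nor can it touch the outer obstacle at a point where that obstacle is supported from outside by a smooth hypersurface of mean curvature greater than $h$. In either case, adding or removing a thin layer would lower the functional.

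**(F2)** Suppose that a compact region has $\theta_{\rm out}<0$ on its inner boundary and $\theta_{\rm out}>0$ on its outer boundary. Then it contains a smooth, embedded, stable marginal surface, possibly disconnected, that separates the two boundaries and is outermost among such marginal surfaces [19].

Below, regions are regarded as subsets of $B$, and volumes are measured outside small fixed spheres around the centres.

*Proof.* Fix a slice $\tau$ and numbers $z_{\rm BH}[n]<\zeta_0<\zeta_1<z_{\rm dS}[n]$. For a late time $\tau_0>\tau$, let $O_j$ be the part $\zeta\ge\zeta_j$ of the slice $\tau_0$.

*Step 1: no horizon can send a signal to $O_0$.* By (5) and $z_{\rm dS}[n]>2$, we can choose $\zeta_2\in(\zeta_0,z_{\rm dS}[n])$ so that the late surfaces with $\zeta=\zeta_2$ have area greater than $8\pi^2M/|\lambda|$.

Let $\partial\Omega$ be a horizon at time $\tau$, and suppose that $J^+(\overline\Omega)$ meets $O_0$. The section of $J^+(\overline\Omega)$ at $\tau_0$ is connected and contains points near a centre. It therefore contains a point with $\zeta=\zeta_0$.

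In the metric (4), $\partial_T$ is timelike on $[\zeta_0,\zeta_2]$. Curves that move slowly in $\zeta$ and in the angles thus reach the whole surface $\zeta=\zeta_2$ within a fixed interval of $T$. The same holds in the exact metric when $\tau_0$ is late enough, independently of $\Omega$. A later section of $\partial J^+(\overline\Omega)$ then encloses this surface, and so has area greater than $8\pi^2M/|\lambda|$.

On the other hand, this boundary is generated by outgoing null normals of $\partial\Omega$, each up to at most its first focal point. The Raychaudhuri equation gives $\theta_{\rm out}\le0$ along them, so its sections have area at most $|\partial\Omega|$. This contradicts Lemma 1.

*Step 2: an outer barrier.* Let $D_j$ be the complement of $J^-(O_j)$ in the slice $\tau$, with the centres added. These sets are bounded and open, and $\overline{D_0}\subset D_1$. By Step 1, $D_0$ contains every horizon and its interior.

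Each $q\in\partial D_1$ lies on an outgoing null normal of $S_1:=S(\tau_0,\zeta_1)$, followed into the past, with no focal point before $q$. Since $\theta_{\rm out}>0$ on $S_1$, the Raychaudhuri equation keeps it positive along these segments. Area elements decrease toward the past, and the area formula gives

$$|\partial D_1|\le|S_1|. \tag{17}$$

Although $\partial D_1$ need not be smooth, it has smooth support hypersurfaces, by a construction used for the area theorem [20]. Let the generator through $q$ end at $p\in S_1$. Take a small hypersurface in $O_1$, tangent to $S_1$ at $p$, whose second fundamental form is slightly smaller and which still has $\theta_{\rm out}>0$.

By Jacobi field comparison, this hypersurface has no focal point along the generator up to and including $q$. Its null normals, followed into the past, lie in $J^-(O_1)$. They therefore cut the slice $\tau$ in a smooth hypersurface that supports $D_1$ from outside at $q$ and has $\mathcal K>\ell$.

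*Step 3: smoothing the barrier.* We use a surface of prescribed mean curvature, as in [21]. Choose a smooth region $D'$ with $\overline{D_0}\subset D'$ and $\overline{D'}\subset D_1$. Choose a smooth function $h$ that equals $\ell$ outside $D_1$, exceeds $\ell$ in $D_1$, and exceeds the mean curvature of $\partial D'$ on $\partial D'$.

Minimize $|\partial E|-\int_Eh$ over $D'\subset E\subset D_1$. By (F1) and Step 2, the minimizer $E_1$ touches neither obstacle. Its boundary is smooth, with $\theta_{\rm out}=h-\ell>0$. Comparison with $D_1$ gives

$$|\partial E_1|\le|\partial D_1|. \tag{18}$$

Discard any component of $E_1$ that contains no centre.

*Step 4: the outermost surface.* Apply (F2) between small spheres around the centres and $\partial E_1$. This gives an outermost stable marginal surface $\partial\Omega_*$. By Lemma 1, each component of $\Omega_*$ is the interior of one horizon.

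For any horizon $\partial\Omega$, minimize

$$F(E)=|\partial E|-\ell\,{\rm Vol}(E)$$

over $\Omega_*\cup\Omega\subset E\subset E_1$. The minimizer does not touch $\partial E_1$.

The inner constraint is locally inactive. Indeed, a smooth boundary with $\mathcal K=\ell$ minimizes $F$ in sufficiently small balls. If $G$ differs from the minimizer only in such a ball, then

$$F(G\cup\Omega)\le F(G)+F(\Omega)-F(G\cap\Omega)\le F(G).$$

Repeating this with $\Omega_*$ produces an admissible set with no larger value of $F$.

By (F1), the boundary of the minimizer is a smooth marginal surface. Since $\partial\Omega_*$ is outermost, the minimizer equals $\Omega_*$. Thus $\Omega\subset\Omega_*$ for every horizon, and $\Omega_*$ is independent of all the choices made.

We also obtain $F(\Omega_*)\le F(E_1)$, hence $|\partial\Omega_*|\le|\partial E_1|$. Combine this with (17) and (18). Letting $\tau_0\to-0$ and then $\zeta_1\to z_{\rm BH}[n]$ proves (16).

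*Step 5: late time.* For $0<\zeta<z_{\rm BH}[n]$ and late $\tau$, the surface $S(\tau,\zeta)$ has $\theta_{\rm out}<0$, while $S(\tau,\zeta_1)$ has $\theta_{\rm out}>0$. By (F2), a common horizon lies between them. The apparent horizon is then common and has area at least $|S(\tau,\zeta)|$. Since $\zeta$ may be arbitrarily close to $z_{\rm BH}[n]$, (5) gives the stated limit. ∎

### C. Comparison

**Theorem 3.** *Let $N\ge2$, and suppose that a CBGH has a common horizon of area $A^{\rm GH}$ on some slice. Consider any 5DKT with the same $\lambda$ and total mass $M$. Then the 5DKT also forms a common horizon, and the area $A^{\rm KT}$ of its apparent horizon on any slice satisfies*

$$A^{\rm GH}>0.96\sqrt N\,A^{\rm KT}. \tag{19}$$

*For $N\ge4$, the constant $0.96$ can be replaced by $1$. For no $N$ can it be replaced by a number greater than $1$.*

*Proof.* By (15), $NM\lambda^2<0.64$. Thus $M\lambda^2<1/2=f_0(1)$, so Theorem 2 applies to the 5DKT and $z_1:=z_{\rm BH}[1]<1$.

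Let $z$ be the normalized area of the CBGH horizon. It suffices to prove $z>cz_1$ for the stated values of $c$. For any $c\le\sqrt N$,

$$cz_1\le\tfrac12\sqrt{NM\lambda^2}\,(1+z_1)^{3/2}<0.4\cdot2^{3/2}<\tfrac43.$$

Suppose that $z\le cz_1$. Then (14) and the monotonicity of $f_1$ on $[0,4/3]$ give $Nf_0(z_1)\le f_1(cz_1)$, that is,

$$N\le c^2\left[\frac{(1+z_1)^2}{1+cz_1+\frac32c^2z_1^2}\right]^{3/2}. \tag{20}$$

For $c=0.96\sqrt N>4/3$, the bracket is at most $21/20$, because

$$21\left(1+\tfrac43z_1+\tfrac83z_1^2\right)-20(1+z_1)^2=(1-6z_1)^2.$$

Since $0.96^2(21/20)^{3/2}<1$, this contradicts (20). For $c=\sqrt N\ge2$, the bracket is less than $1$, which again contradicts (20).

Finally, Theorem 2 shows that the ratio of the late-time areas is $z_{\rm BH}[N]/z_{\rm BH}[1]$. This tends to $\sqrt N$ as $M\lambda^2\to0$, which proves the last assertion. ∎

For two black holes, (19) gives a ratio greater than $1.35$ for all masses for which the Eguchi-Hanson horizon exists. The parameters of [6] have $M\lambda^2=1/4$. Since $f_1(0.66)<1/2$ and $f_0(0.426)>1/4$, the bounds (14) and (16) then give

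$$A^{\rm GH}>1.54\,A^{\rm KT}.$$

This holds however the total mass is divided between the two holes.

The two bounds also determine the creation area for light black holes. Put $\epsilon=|\lambda|\sqrt{NM}$. Throughout its existence, the common apparent horizon of the CBGH satisfies

$$1+\tfrac38\epsilon+O(\epsilon^2)\le\frac{A}{2\pi^2\sqrt N\,M^{3/2}}\le1+\tfrac34\epsilon+O(\epsilon^2),$$

uniformly in the positions and mass ratios.

Finally, (15) and Theorem 2 give the following consequence.

**Corollary.** *If*

$$\frac{64}{45\sqrt5\,N}<M\lambda^2<\frac{16}{27},$$

*then a common horizon forms in the 5DKT, but no slice of the CBGH contains one.*

On Eguchi-Hanson space this range is $0.318\ldots<M\lambda^2<0.592\ldots$.

## V. Summary and Discussion

We have proved that a common horizon on a Gibbons-Hawking space with $N\ge2$ centres is always larger than the apparent horizon on flat space with the same total mass. The ratio exceeds $0.96\sqrt N$, which is within four percent of the best constant. The result holds for arbitrary masses and positions and assumes no symmetry of the horizons. Because the two times are arbitrary, it includes the comparison at creation made in [6].

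A larger creation area does not, however, mean that a common horizon always forms more easily. By Theorem 3, formation on Gibbons-Hawking space implies formation on flat space at the same mass. By the Corollary, the converse fails. The late-time approximation could only show that a nearly homogeneous common horizon is absent above the critical mass, whereas (15) also excludes transient and strongly distorted ones.

A common horizon forms in the CBGH when $NM\lambda^2<16/27$, and cannot form when $NM\lambda^2>64/(45\sqrt5)$. These thresholds differ by less than $7.4\%$, and we have not decided what happens between them. In four dimensions, numerical work finds common horizons slightly above the critical mass [7], so the lower threshold need not be exact. Our results concern the slices $\tau=$ const and do not determine the creation time or a production cross section.
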